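\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\bA}{{\bf A}}
\newcommand{\Al}{{\cal A}^l}
\newcommand{\Gl}{{\cal G}^l}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{A short proof of the Fock--Rosly theorem\\
on flat connections and $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fock and Rosly attached to a ciliated fat graph, with a classical $r$-matrix at
each vertex, a Poisson structure on the space of graph connections. The lattice
gauge group acts on this space in a Poisson way, and the quotient is the moduli
space of flat connections on a surface with holes, with its Atiyah--Bott bracket.
We give a short self-contained proof of this theorem. The Jacobi identity is
reduced to the Yang--Baxter equation by putting three ends of edges in increasing
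order. The two brackets are compared by a single application of Stokes' formula.
\end{abstract}

\section{Introduction}

The phase space of Chern--Simons theory on a surface consists of flat connections
modulo gauge transformations. Its Poisson bracket comes from the infinite
dimensional space of all connections \cite{AB}. Combinatorial quantisation starts
instead from the finite dimensional model of Fock and Rosly \cite{FR}. Their theorem
(Propositions 3 and 5 of ref.~\cite{FR}) makes three assertions: an explicit
$r$-matrix bivector on the space of graph connections is Poisson, the lattice gauge
group acts in a Poisson way, and the quotient is the moduli space with its usual
bracket.

In section \ref{graphs} we fix the notation and explain the idea. In section
\ref{flat} we recall the bracket on flat connections. In section \ref{main} we prove
all three assertions, for every ciliated fat graph and every choice of $r$-matrices
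allowed in ref.~\cite{FR} (Propositions \ref{poisson} and \ref{iso} below). The
tools are the Leibniz rule and Stokes' formula, and no result of the papers
discussed next is assumed.

In ref.~\cite{FR} the first two assertions are left to a direct check. The simplest
earlier proof of them known to us is Mouquin's \cite{Mo}. It rests on a theorem of Lu
and Mouquin \cite[Theorem 6.2]{LM}, which builds a quasitriangular $r$-matrix on a
direct power of the Lie algebra. This theorem has recently been generalised, by means
of twists and a ``transitive'' Yang--Baxter equation, in ref.~\cite{BGL}. We borrow
from ref.~\cite{Mo} the device of orienting the edges, and our operator $B_{12}$ is,
up to conventions, the image of the Lu--Mouquin $r$-matrix. We also use the familiar
link between the Jacobi identity and the Yang--Baxter equation
(cf.~\cite[Proposition 2.18]{LM}). What we add here is that, once the ends of three
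copies of the graph are ordered, the Yang--Baxter equation for $B_{12}$ needs no
computation.

The third assertion is proved in ref.~\cite{FR} by drawing two transversal copies of
the graph, choosing a special gauge, and summing a formula for the bracket of
holonomies over the crossings. Another route goes through quasi-Poisson manifolds
and fusion \cite{AKM}. It leads to intersection formulas \cite{MT,LS,Nie} extending
Goldman's \cite{Go}, and to a description by the intersection pairing in twisted
homology \cite{Se}. We use neither crossings nor fusion. We write down a smooth
gradient of an invariant function, and one integration by parts both shows that it is
a gradient and computes the bracket. Cutting a surface into polygons in order to
integrate by parts goes back to Riemann's bilinear relations. Alekseev and Malkin
\cite{AM} applied it to the symplectic form on the leaves of the moduli space.

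For background the reader may consult Audin's lectures \cite{Au}. The original
comparison argument is explained in detail in ref.~\cite{Lo}.

\section{Ciliated fat graphs and polygons}\label{graphs}

Let $G$ be a connected\footnote{For disconnected $G$ one has to admit nontrivial
bundles, so that the maps $s_n$ below become flat trivialisations. Section
\ref{main} is unaffected.} real or complex Lie group whose Lie algebra $\g$ has a
nondegenerate invariant symmetric form $\la\,,\ra$. This includes the complex
reductive groups of ref.~\cite{FR}. Functions on $G$ and its powers are smooth or
holomorphic, respectively, and may be defined only on an open set. We write the
adjoint action as conjugation.

A {\em ciliated fat graph} $l$ is a finite graph with a linear order on the ends of
edges at each vertex. We write $\alpha\in n$ and $n=[\alpha]$ if the end $\alpha$ is
at the vertex $n$, and $\alpha^\vee$ for the other end of the same edge. An inequality
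$\alpha<\beta$ always implies $[\alpha]=[\beta]$. On each edge we call one end
{\em positive} and the other {\em negative}, in an arbitrary way.

A {\em graph connection} is a family of elements $\bA_\alpha\in G$ with
$\bA_{\alpha^\vee}=\bA_\alpha^{-1}$. These form a manifold $\Al$, a product of copies
of $G$. The lattice gauge group $\Gl=\prod_n G$ acts on it from the right by
\begin{equation}\label{action}
(\bA^g)_\alpha=g_{[\alpha^\vee]}^{-1}\,\bA_\alpha\,g_{[\alpha]} .
\end{equation}

Thickening $l$ gives a compact oriented surface $S$ with holes. Cut $S$ once across
each edge. It falls into polygons $D_n$, one for each vertex. Going around
$\partial D_n$ in the positive direction, starting from the cilium, one meets the
{\em cut sides} $I_\alpha$, $\alpha\in n$, in increasing order. They alternate with
{\em free sides}, which lie on $\partial S$. The sides $I_\alpha$ and
$I_{\alpha^\vee}$ are the two banks of one cut and are oppositely oriented.

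The idea of the comparison is visible already for $G={\mathbb R}$. Two gauge invariant
functions $f,h$ have partial derivatives $f_\alpha,h_\alpha$, whose sums at each vertex
vanish. The vectors $(f_\alpha,h_\alpha)$, $\alpha\in n$, are therefore the consecutive
sides of a closed plane polygon. The Atiyah--Bott integral over $D_n$ turns out to be
its signed area, and the contribution of $n$ to the Fock--Rosly bracket is the
elementary formula $\frac12\sum_{\alpha<\beta}(f_\alpha h_\beta-f_\beta h_\alpha)$ for
that area. (Sums of this kind are familiar from Thurston's form on train tracks
\cite{PH}.) The same argument works for any $G$, because a flat connection is trivial
on each $D_n$.

\section{Poisson bracket on flat connections}\label{flat}

This section contains only standard material, put in the form we need. Let ${\cal M}$
be the space of flat connections $A\in\Omega^1(S,\g)$ modulo the gauge transformations
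$A\mapsto g^{-1}Ag+g^{-1}dg$. A function on ${\cal M}$ is a gauge invariant function of
a flat connection which is smooth (holomorphic) in finite dimensional families.

On each polygon a flat connection has the form $A=s_n^{-1}ds_n$ with $s_n:D_n\to G$.
We denote by $s_\alpha$ the restriction of $s_{[\alpha]}$ to a neighbourhood of
$I_\alpha$, and likewise for other functions on the polygons. Along a cut,
\begin{equation}\label{jump}
s_{\alpha^\vee}=\bA_\alpha\,s_\alpha
\end{equation}
with a constant $\bA_\alpha\in G$. If each $s_n$ equals $1$ at the vertex $n$, these
constants are the parallel transports along the edges. Another choice $g_n^{-1}s_n$
changes $\bA$ by eq.(\ref{action}), while a gauge transformation $s_n\mapsto s_ng$ does
not change it. Since $d_A(s_n^{-1}v\,s_n)=s_n^{-1}dv\,s_n$, a one-form $b$ is
$d_A$-closed exactly when
\begin{equation}\label{closed}
b=s_n^{-1}\,dv_n\,s_n\quad\mbox{on }D_n
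\end{equation}
for some functions $v_n:D_n\to\g$.

\begin{proposition}\label{hol}
a) The map $A\mapsto\bA$ identifies ${\cal M}$ with $\Al/\Gl$, and functions on
${\cal M}$ with $\Gl$-invariant functions on $\Al$.
b) The tangent vectors at $A$ to curves of flat connections are exactly the
$d_A$-closed forms. The form (\ref{closed}) corresponds to the variation
\begin{equation}\label{var}
\bA_\alpha^{-1}\delta\bA_\alpha=\bA_\alpha^{-1}v_{\alpha^\vee}\bA_\alpha-v_\alpha .
\end{equation}
\end{proposition}

{\em Proof.} a) If the families $s_n$ and $s'_n$ give the same $\bA$, the maps
$s_n^{-1}s'_n$ glue to a gauge transformation between the two connections. Next, let
$\varphi$ be a function on $D_{[\alpha]}$ equal to $1$ near $I_\alpha$ and to $0$ near
the other cut sides, and let $w\in\g$. Multiplying $s_{[\alpha]}$ from the left by
$e^{-\varphi w}$ does not change $A$ near the cuts. It therefore gives a smooth flat
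connection, for which $\bA_\alpha$ is replaced by $\bA_\alpha e^{w}$. Since $G$ is
connected, such steps lead from $A=0$ to every graph connection. They also give smooth
(holomorphic) local sections of $A\mapsto\bA$, whence the claim about functions.

b) A variation $\delta s_n=v_ns_n$ gives eq.(\ref{closed}), and differentiating
eq.(\ref{jump}) gives eq.(\ref{var}). Conversely, for a closed $b$ the right side of
eq.(\ref{var}) has zero differential, so it is a constant $w_\alpha$. The step above,
made with $w=\tau w_\alpha$ at all positive ends, gives a curve with
$\delta s_n=v'_ns_n$ and the same $w_\alpha$. The functions $s_n^{-1}(v_n-v'_n)s_n$ then
glue to a function $\epsilon$ on $S$. Applying the gauge transformations
$e^{\tau\epsilon}$ to the curve turns its tangent vector into $b$. $\Box$

\medskip
The bracket of two functions $\Psi,\Phi$ on ${\cal M}$ is defined by Hamiltonian
reduction \cite{AB,FR}. One extends them off the flat connections (see the Appendix),
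takes the variational derivatives $a,c$ of the extensions at a flat $A$, and puts
\begin{equation}\label{AB}
\{\Psi,\Phi\}_S(A)=\int_S\la a\wedge c\ra .
\end{equation}
Let us call a smooth form $a\in\Omega^1(S,\g)$ a {\em gradient} of $\Psi$ at $A$ if
$\delta\Psi(b)=\int_S\la a\wedge b\ra$ for all $d_A$-closed $b$. By Proposition
\ref{hol}b, the variational derivative of any extension is a gradient.

\begin{proposition}\label{any}
The integral (\ref{AB}) has the same value for all gradients $a$ of $\Psi$ and $c$ of
$\Phi$.
\end{proposition}

{\em Proof.} For $\epsilon$ vanishing on $\partial S$, gauge invariance gives
$0=\int_S\la a\wedge d_A\epsilon\ra=\int_S\la d_Aa,\epsilon\ra$. So gradients are
closed, and the integral equals both $\delta\Psi(c)$ and $-\delta\Phi(a)$. The first
expression does not involve $a$, and the second does not involve $c$. $\Box$

\section{Poisson structure on graph connections}\label{main}

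For $\xi\in\g$ let $X^\alpha_\xi$ be the vector field on $\Al$ generating
$\bA_\alpha\mapsto\bA_\alpha e^{\tau\xi}$,
$\bA_{\alpha^\vee}\mapsto e^{-\tau\xi}\bA_{\alpha^\vee}$. Each map
$\xi\mapsto X^\alpha_\xi$ is a Lie algebra homomorphism, and the fields belonging to
different ends commute. For a function $f$ on $\Al$ define $\g$-valued functions
$f_\alpha$ and $f_n$ by
\[
\la f_\alpha,\xi\ra=X^\alpha_\xi f,\qquad f_n=\sum_{\alpha\in n}f_\alpha .
\]
If $f$ is $\Gl$-invariant, then all $f_n$ vanish. Comparing left and right translations
we get
\begin{equation}\label{ends}
f_{\alpha^\vee}=-\bA_\alpha f_\alpha\bA_\alpha^{-1},\qquad\mbox{hence}\qquad
\la f_{\alpha^\vee},h_{\alpha^\vee}\ra=\la f_\alpha,h_\alpha\ra .
\end{equation}

Let $\{e_i\}$ be a basis of $\g$, let $X_i^\alpha=X^\alpha_{e_i}$, and let
$t\in\g\otimes\g$ be the tensor inverse to $\la\,,\ra$. At each vertex choose a tensor
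$r(n)=r^{ij}(n)\,e_i\otimes e_j$ (repeated indices $i,j$ are summed) satisfying
\begin{equation}\label{YB}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,\qquad r_{12}+r_{21}=t .
\end{equation}
The Fock--Rosly bivector is\footnote{Here $X\wedge Y=X\otimes Y-Y\otimes X$. In
ref.~\cite{FR} the normalisation is $r_{12}+r_{21}=2t$. The formula there gives our
bivector if its wedge includes the factor $\frac12$. Otherwise it gives twice our
bivector, and eq.(\ref{AB}) has to be doubled as well.}
\begin{equation}\label{B}
B=\sum_n r^{ij}(n)\Big(\sum_{\alpha,\beta\in n;\ \alpha<\beta}X_i^\alpha\wedge X_j^\beta
+\frac12\sum_{\alpha\in n}X_i^\alpha\wedge X_j^\alpha\Big).
\end{equation}
Put $r_n(x,y)=r^{ij}(n)\la e_i,x\ra\la e_j,y\ra$, so that
$-r_n(y,x)=r_n(x,y)-\la x,y\ra$. Applying this to the second half of each wedge, we
obtain for $\{f,h\}=B(df,dh)$ the expression
\begin{equation}\label{key}
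\{f,h\}=\sum_n r_n(f_n,h_n)-\sum_{\alpha>\beta}\la f_\alpha,h_\beta\ra
-\frac12\sum_\alpha\la f_\alpha,h_\alpha\ra .
\end{equation}
All three assertions will be derived from this formula.

The group $\Gl$ carries the product of the usual Poisson--Lie structures \cite{STS},
\begin{equation}\label{Skl}
\{\phi,\psi\}=\sum_n\big(r_n(\phi^L_n,\psi^L_n)-r_n(\phi^R_n,\psi^R_n)\big).
\end{equation}
Here $\la\phi^L_n,\xi\ra$ and $\la\phi^R_n,\xi\ra$ are the derivatives of $\phi$ along
$g_ne^{\tau\xi}$ and $e^{\tau\xi}g_n$.

\begin{proposition}\label{poisson}
a) The bracket (\ref{key}) satisfies the Jacobi identity.
b) The action map $\Al\times\Gl\to\Al$ is Poisson.
\end{proposition}

{\em Proof.} a) Given functions $f,h,k$, consider $F=f\otimes h\otimes k$ on $(\Al)^3$.
Denote by $p=(\alpha,\mu)$, $\mu=1,2,3$, the end $\alpha$ in the $\mu$-th copy of the
graph, and by $X^p_i$ the corresponding fields on $(\Al)^3$. Order these tripled ends
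at each vertex as if every edge were replaced by three parallel strands. That is,
$(\alpha,\mu)<(\beta,\nu)$ whenever $\alpha<\beta$, and
$(\alpha,1)<(\alpha,2)<(\alpha,3)$ for positive $\alpha$, with the reverse order for
negative $\alpha$. For $p<q$ at a vertex $n$ put
\[
\rho_{pq}=-\rho_{qp}=r^{ij}(n)\,X^p_iX^q_j ,
\]
and put $\rho_{pq}=0$ for $p,q$ at different vertices. For $\mu<\nu$ let $B_{\mu\nu}$ be
the sum of the operators $\rho_{pq}$ over all $p$ in the $\mu$-th copy and $q$ in the
$\nu$-th copy.

On the diagonal, $B_{\mu\nu}$ computes the bracket of the $\mu$-th and $\nu$-th factors.
Indeed, let these factors be $f$ and $h$, and let $p=(\alpha,\mu)$, $q=(\beta,\nu)$ lie at
$n$. Then $\rho_{pq}$ contributes $r_n(f_\alpha,h_\beta)$ if $p<q$, and
$r_n(f_\alpha,h_\beta)-\la f_\alpha,h_\beta\ra$ if $p>q$. The second case occurs when
$\alpha>\beta$ or when $\alpha=\beta$ is negative. By eq.(\ref{ends}), the sum of
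$\la f_\alpha,h_\alpha\ra$ over negative ends is half the sum over all ends. So the total
is eq.(\ref{key}).

The Leibniz rule and skew-symmetry now give, on the diagonal,
\begin{align*}
\{f,\{h,k\}\}&=(B_{12}+B_{13})B_{23}F,\\
\{\{f,h\},k\}&=(B_{13}+B_{23})B_{12}F,\\
\{\{f,k\},h\}&=(B_{12}-B_{23})B_{13}F.
\end{align*}
The Jacobi identity says that the first line minus the second plus the third is zero.
Operators $\rho$ without a common index commute, so this combination is the result of
applying to $F$ the operator
\[
[B_{12},B_{13}]+[B_{12},B_{23}]+[B_{13},B_{23}]=\sum_{p,q,m}Y_{pqm},
\]
where $p,q,m$ run over the first, second and third copy, and
\[
Y_{pqm}=[\rho_{pq},\rho_{pm}]+[\rho_{pq},\rho_{qm}]+[\rho_{pm},\rho_{qm}] .
\]
We claim that $Y_{pqm}=0$ for any three distinct tripled ends. If they are not all at one
vertex, at most one of the three operators $\rho$ is nonzero. If they are, we use that
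$Y_{pqm}$ only changes sign under $p\leftrightarrow q$ or $q\leftrightarrow m$, because
$\rho$ is skew in its indices. So we may assume $p<q<m$. Then $Y_{pqm}$ is the left side
of the Yang--Baxter equation (\ref{YB}) in the three commuting actions $X^p,X^q,X^m$, and
it vanishes.

b) Put $\phi(\bA,g)=f(\bA^g)$ and $\psi(\bA,g)=h(\bA^g)$. By eq.(\ref{action}), for
$\alpha\in n$,
\[
\phi_\alpha=g_nf_\alpha g_n^{-1},\qquad\phi^L_n=f_n,\qquad\phi^R_n=\phi_n ,
\]
where the derivatives of $f$ are taken at $\bA^g$. The same holds for $\psi$ and $h$. By
the first equality, the last two sums in eq.(\ref{key}) are the same for $\phi,\psi$ as
for $f,h$. By the other two, adding the bracket (\ref{Skl}) replaces each
$r_n(\phi_n,\psi_n)$ by $r_n(f_n,h_n)$. Hence the bracket of $\phi$ and $\psi$ on
$\Al\times\Gl$ is $\{f,h\}(\bA^g)$. $\Box$

\medskip
By part b) the bracket of invariant functions is invariant, so $\Al/\Gl$ inherits a
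Poisson structure.

\begin{proposition}\label{iso}
The identification ${\cal M}\cong\Al/\Gl$ is a Poisson isomorphism. That is, if $f,h$ are
$\Gl$-invariant and $\Psi(A)=f(\bA)$, $\Phi(A)=h(\bA)$, then
\[
\{\Psi,\Phi\}_S(A)=\{f,h\}(\bA)
\]
for every flat connection $A$.
\end{proposition}

{\em Remark 1.} No genericity is assumed, so the equality holds also over the singular
points of ${\cal M}$. On the smooth locus it is an isomorphism of Poisson manifolds in the
ordinary sense.

{\em Remark 2.} The left side depends only on $S$ and $\la\,,\ra$. Hence the Poisson
structure of the quotient does not depend on the $r$-matrices, on the cilia, or on the
graph chosen to represent $S$.

\medskip
{\em Proof of Proposition \ref{iso}.} Fix $A$ and the maps $s_n$, and regard the
$f_\alpha=f_\alpha(\bA)$ as constants. Near each cut let $\chi_\alpha$ be a coordinate
across the thickened edge. It grows from $0$ to $1$ along $I_\alpha$ and is constant on
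the two adjacent pieces of $\partial S$. We take $\chi_{\alpha^\vee}=1-\chi_\alpha$.
Choose smooth functions $u_n:D_n\to\g$ which are constant on each free side and satisfy
\begin{equation}\label{u}
u_n=\sum_{\beta<\alpha}f_\beta+\chi_\alpha f_\alpha\qquad\mbox{near }I_\alpha .
\end{equation}
This is possible because the value at the end of each cut side equals the value at the
beginning of the next one. Across the cilium this is the condition $f_n=0$. By
eq.(\ref{ends}),
\[
du_{\alpha^\vee}=f_{\alpha^\vee}\,d\chi_{\alpha^\vee}=\bA_\alpha\,du_\alpha\,\bA_\alpha^{-1},
\]
so by eq.(\ref{jump}) the forms $s_n^{-1}du_n\,s_n$ glue to a smooth $d_A$-closed form
$a_f$ on $S$. For any closed $b$, written as in eq.(\ref{closed}), Stokes' formula gives
\begin{equation}\label{stokes}
\int_S\la a_f\wedge b\ra=\sum_n\int_{D_n}\la du_n\wedge dv_n\ra
=-\sum_\alpha\int_{I_\alpha}\la f_\alpha,v_\alpha\ra\,d\chi_\alpha .
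\end{equation}
The free sides do not contribute, since $u_n$ is constant on them. We now read
eq.(\ref{stokes}) in two ways.

First, collect the terms by edges. The form $d\chi_\alpha$ on $I_\alpha$ and the form
$d\chi_{\alpha^\vee}$ on $I_{\alpha^\vee}$ define the same measure of mass $1$ on the cut.
By eqs.(\ref{ends}) and (\ref{var}),
\[
-\la f_\alpha,v_\alpha\ra-\la f_{\alpha^\vee},v_{\alpha^\vee}\ra
=\la f_\alpha,\bA_\alpha^{-1}\delta\bA_\alpha\ra .
\]
The sum of these constants over positive $\alpha$ is the variation of $f$. Thus $a_f$ is a
gradient of $\Psi$. In the same way $a_h$ is a gradient of $\Phi$.

Second, take $b=a_h$, so that $v_\alpha=\sum_{\beta<\alpha}h_\beta+\chi_\alpha h_\alpha$.
By Proposition \ref{any} and $\int_0^1\chi\,d\chi=\frac12$, eq.(\ref{stokes}) becomes
\[
\{\Psi,\Phi\}_S(A)=-\sum_{\alpha>\beta}\la f_\alpha,h_\beta\ra
-\frac12\sum_\alpha\la f_\alpha,h_\alpha\ra .
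\]
Since $f_n=0$, this is eq.(\ref{key}). $\Box$

\section*{Appendix. Extensions off the flat connections}

The proof above applies to any extensions with smooth variational derivatives. For
completeness we show that such extensions exist.

Draw $l$ in the interior of $S$. For an arbitrary connection $A$ let
${\rm hol}(A)\in\Al$ consist of the parallel transports along the edges. Choose vector
fields $V_1,\dots,V_N$, compactly supported in the interior of $S$, which span the tangent
plane at every point of $l$. Let $\sigma_z$ be the composition of their flows for times
$z_1,\dots,z_N$. On a small ball around $z=0$ the map $z\mapsto\sigma_z(x)$ is a submersion
for every $x\in l$. Take a smooth probability density $\lambda$ supported in that ball, and
put
\[
\Psi^*(A)=\int f\big({\rm hol}(\sigma_z^*A)\big)\,\lambda(z)\,dz .
\]
If $A$ is flat, isotopic graphs give $\Gl$-equivalent graph connections, so
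$\Psi^*(A)=\Psi(A)$. The variation of a parallel transport is an integral of $\delta A$
along the edge. Hence $\delta\Psi^*$ is an integral over $x\in l$ and $z$ of a linear
function of $\delta A$ at $\sigma_z(x)$, with coefficients smooth on each edge. Integrating
along the fibres of the submersions $z\mapsto\sigma_z(x)$, and then over $x$, brings it to
the form $\int_S\la a\wedge\delta A\ra$ with smooth $a$.

\begin{thebibliography}{99}

\bibitem{AKM} A.~Alekseev, Y.~Kosmann-Schwarzbach, E.~Meinrenken, {\em Quasi-Poisson
manifolds}, Canad. J. Math. {\bf 54} (2002), 3--29.

\bibitem{AM} A.~Yu.~Alekseev, A.~Z.~Malkin, {\em Symplectic structure of the moduli space
of flat connections on a Riemann surface}, Comm. Math. Phys. {\bf 169} (1995), 99--119;
arXiv:hep-th/9312004.

\bibitem{AB} M.~F.~Atiyah, R.~Bott, {\em The Yang--Mills equations over Riemann surfaces},
Phil. Trans. Roy. Soc. London A {\bf 308} (1983), 523--615.

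\bibitem{Au} M.~Audin, {\em Lectures on gauge theory and integrable systems}, in: Gauge
Theory and Symplectic Geometry, Kluwer, 1997, 1--48.

\bibitem{BGL} A.~Berenstein, J.~Greenstein, J.-R.~Li, {\em Monomial bialgebras},
arXiv:2602.02342.

\bibitem{FR} V.~V.~Fock, A.~A.~Rosly, {\em Poisson structure on moduli of flat connections
on Riemann surfaces and $r$-matrix}, Amer. Math. Soc. Transl. Ser. 2 {\bf 191} (1999),
67--86; arXiv:math/9802054.

\bibitem{Go} W.~M.~Goldman, {\em Invariant functions on Lie groups and Hamiltonian flows of
surface group representations}, Invent. Math. {\bf 85} (1986), 263--302.

\bibitem{LS} D.~Li-Bland, P.~\v{S}evera, {\em Moduli spaces for quilted surfaces and Poisson
structures}, arXiv:1212.2097.

\bibitem{Lo} Y.~Loizides, {\em Fock--Rosly description of the moduli space of flat
connections on a Riemann surface}, essay, 2013.

\bibitem{LM} J.-H.~Lu, V.~Mouquin, {\em Mixed product Poisson structures associated to
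Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017), no.~19, 5919--5976.

\bibitem{MT} G.~Massuyeau, V.~Turaev, {\em Quasi-Poisson structures on representation spaces
of surfaces}, Int. Math. Res. Not. (2014), no.~1, 1--64.

\bibitem{Mo} V.~Mouquin, {\em The Fock--Rosly Poisson structure as defined by a
quasi-triangular $r$-matrix}, SIGMA {\bf 13} (2017), 063; arXiv:1610.01782.

\bibitem{Nie} X.~Nie, {\em The quasi-Poisson Goldman formula}, arXiv:1301.5231.

\bibitem{PH} R.~C.~Penner, J.~L.~Harer, {\em Combinatorics of Train Tracks}, Ann. of Math.
Studies {\bf 125}, Princeton University Press, 1992.

\bibitem{STS} M.~A.~Semenov-Tian-Shansky, {\em Dressing transformations and Poisson group
actions}, Publ. RIMS {\bf 21} (1985), 1237--1260.

\bibitem{Se} P.~\v{S}evera, {\em Left and right centers in quasi-Poisson geometry of moduli
spaces}, arXiv:1402.2322.

\end{thebibliography}
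\end{document}
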